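# When does the quantum deficit vanish?

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum deficit is the entropy that two distant parties must produce when they turn a shared state into local information over a classical channel. Call a state *dissectible* if alternating local measurements reduce it to product states without disturbing it. I show that, for every fixed number $r$ of rounds, the deficit per copy vanishes in the many-copy limit if and only if one copy can be dissected in $r$ rounds. When both copies and rounds are unlimited, zero deficit forces every spectral projector of the state to have a positive partial transpose. If one party holds a qubit, this is again equivalent to dissectibility. In particular, two qubits have a positive deficit per copy exactly when their discord is nonzero from both sides. For one copy and unlimited rounds, dissectibility is the exact condition in every dimension.

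## 1 Introduction

Some of the information in a shared quantum state can be read locally at no cost, and some cannot. Modi [1], following Brodutch [4], took this distinction as the principle behind quantum discord. He called a state partially classical if local operations and classical communication (LOCC) can learn something about it reversibly. He also remarked that a state admitting no such measurement has a nonzero quantum deficit [2, 3].

That remark is a sufficient condition, stated for a single copy. It leaves open whether the loss can be made negligible by processing many copies together, or by exchanging many very weak messages. Here I give necessary and sufficient conditions that allow for these strategies.

I first describe the operations and the relevant states, and state four theorems. After reviewing earlier work, I reformulate the many-copy deficit as a property of one copy and use this to prove the theorems. One case remains open, and I describe it at the end.

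## 2 Closed local operations and classical communication

Alice and Bob share a state $\rho$ on a finite-dimensional system $AB$. Each may add pure ancillas and apply local unitaries. They communicate by sending subsystems through a completely dephasing channel. Alice sends in odd rounds and Bob in even rounds, and a round may be empty. Nothing is discarded, so the overall channel $\Lambda$ on the system and ancillas is unital.

Suppose, for example, that $\rho=\sum_x p_x|x\rangle\langle x|\otimes\rho_x$. Alice can send her whole system without changing the state, and Bob then holds all the information. For a general state the dephasing produces entropy.

**Definition.** *Let $A'$ and $B'$ be the final systems. The $r$-round deficit is*
$$\Delta_r(\rho)=\inf\,[S(A')+S(B')]-S(\rho),$$
*where the infimum is over $r$-round protocols. Allowing more rounds, more copies, or both gives*
$$\Delta=\inf_r\Delta_r,\qquad \Delta_r^\infty(\rho)=\inf_n\frac{\Delta_r(\rho^{\otimes n})}{n},\qquad \Delta^\infty=\inf_r\Delta_r^\infty .$$

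The last quantity is the regularised two-way deficit. Forbidding ancillas can only increase these numbers, so all the positivity statements below also hold without them. Logarithms are natural.

## 3 Dissectible states

Consider the equal mixture of
$$|0\rangle|0\rangle,\qquad |1\rangle\frac{|0\rangle+|1\rangle}{\sqrt2},\qquad |+\rangle|2\rangle,\qquad |-\rangle\frac{|2\rangle+|3\rangle}{\sqrt2}.$$
It has discord from both sides. Nevertheless, Bob can find out without disturbance whether he holds one of the first two states or one of the last two. His answer tells Alice which basis she can safely measure.

A *split* by Alice is a projective measurement $\{\Pi_j\}$ on $A$ with $[\Pi_j\otimes I,\rho]=0$. Its *branches* are the nonzero blocks $\Pi_j\rho\Pi_j$, normalised and regarded as states on $\Pi_jA\otimes B$. Splits by Bob are defined likewise. A state is *irreducible* if neither party has a split other than $\{I\}$.

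**Definition.** *A state is $0$-dissectible if it is a product. It is $r$-dissectible if Alice has a split, possibly trivial, whose branches are $(r-1)$-dissectible with the parties' roles exchanged. It is dissectible if it is $r$-dissectible for some $r$.*

Every nontrivial split lowers a dimension, so repeated splitting always ends in irreducible branches.

### 3.1 States with zero deficit

**Theorem 1.** *For every state and every $r\ge1$,*
$$\Delta_r^\infty(\rho)=0\iff\Delta_r(\rho)=0\iff\rho\text{ is $r$-dissectible}.$$

For unlimited rounds, write $\rho=\sum_\lambda\lambda P_\lambda$ with distinct eigenvalues $\lambda$, including $0$ if $\rho$ is singular. Let $\Gamma$ denote partial transposition.

**Theorem 2.** *If $\Delta^\infty(\rho)=0$, then $P_\lambda^\Gamma\ge0$ for every $\lambda$. In particular, every simple eigenvalue has a product eigenvector.*

**Theorem 3.** *If $A$ or $B$ is a qubit, then*
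$$\Delta^\infty(\rho)=0\iff P_\lambda^\Gamma\ge0\text{ for all }\lambda\iff\rho\text{ is dissectible}.$$
*For two qubits, these conditions hold exactly when the discord vanishes from at least one side.*

Thus even $\frac12(|00\rangle\langle00|+|{+}{+}\rangle\langle{+}{+}|)$, which is prepared with one shared coin and equals its own partial transpose, loses a fixed amount of information per copy in every protocol.

**Theorem 4.** *In every dimension, $\Delta(\rho)=0$ if and only if $\rho$ is dissectible.*

A correlated state with no informative non-disturbing measurement is not dissectible, so Theorem 4 proves the remark of [1]. The exact condition is recursive: such measurements must remain available until no correlation is left.

## 4 Historical origin of the question

The deficit was introduced by Oppenheim and the Horodeckis [2]. Horodecki et al. [3] bounded it above by the relative entropy distance to the "pseudo-classically correlated" states, and below by the relative entropy of entanglement. The regularised lower bound is positive on entangled states [6], but it vanishes on all separable states. The semidefinite bounds computed in [7] for Werner and isotropic states also reduce to relative entropies of entanglement.

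One-way communication is better understood. Devetak [8] identified $\Delta_1^\infty$ with the regularised discord, and separable states with $\Delta_1^\infty>0$ appear in [3]. I claim novelty for Theorem 1 only when $r\ge2$. For the related task of distilling common randomness, Lami et al. [9] give two-way upper bounds, and Wilde [10] shows that a one-way potential need not bound two-way protocols.

For a single copy, Rossetti et al. [11] show that a measurement attains the von Neumann entropy exactly when it refines $\{P_\lambda\}$. Under separable measurements this requires separable spectral projectors. That equality condition does not apply when a loss of $o(n)$ is tolerated on $n$ copies, which is the situation in Theorems 1–3. Dong et al. [12] have recently classified low-dimensional states for the analogous problem of entanglement reversibility.

Several ideas below are borrowed. The word "dissectible" comes from Bennett et al. [5], who applied it to sets of product vectors. Postselection on a locally measured sample is used for entanglement in [6, 13]. The conditioning in Lemma 2 is standard in interactive source coding and information complexity [14, 15]. The forms in Section 6.2 come from the theory of monotone metrics and skew information [16]. The stopping argument for Theorem 4 follows [5, 17]. The main new ingredient is Lemma 5, which is linear in the information lost and can therefore be summed over arbitrarily many rounds.

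## 5 The deficit reformulated

Besides standard entropy inequalities, I use the structure theorem of Hayden, Jozsa, Petz and Winter [18]. It says that $I(X:Y|Z)=0$ if and only if the support of $\omega_Z$ decomposes as $\bigoplus_j Z_j^L\otimes Z_j^R$ with
$$\omega_{XZY}=\bigoplus_jp_j\,\omega_{XZ_j^L}\otimes\omega_{Z_j^RY}.\tag{1}$$

### 5.1 Protocols as tests

An $r$-round LOCC protocol with transcript $t=(t_1,\dots,t_r)$ has cumulative effects $E_{t_{\le k}}\otimes F_{t_{\le k}}$, starting from $E_\emptyset=I$ and $F_\emptyset=I$. For odd $k$,
$$\sum_{t_k}E_{t_{\le k}}=E_{t_{<k}},\qquad F_{t_{\le k}}=F_{t_{<k}},$$
and for even $k$ the roles are exchanged. Suppose each party finally accepts or rejects. Joint acceptance has the effect
$$M=\sum_tE'_t\otimes F'_t,\qquad 0\le E'_t\le E_t,\quad 0\le F'_t\le F_t .$$
I call such an operator an *$r$-round test*. For a test on $m$ copies, $\bar\omega$ denotes the average of the $m$ single-copy marginals of $M/\operatorname{tr}M$.

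**Lemma 1.** *If $\Delta_r^\infty(\rho)=0$, then for every $\gamma>0$ there is an $r$-round test on some number $m$ of copies with*
$$\|\bar\omega-\rho\|_1\le\gamma,\qquad \tfrac1m\log\operatorname{tr}M\ge S(\rho)-\gamma .$$
*If $\Delta^\infty(\rho)=0$, the same holds with $r$ depending on $\gamma$.*

*Proof.* Fix $0<\kappa<1/4$, and put $\epsilon=\kappa^3/10$ and $S=S(\rho)$. Take a protocol whose deficit per copy is below $\epsilon$. Run it in parallel on many blocks, $n$ copies in all. Let $\Pi_A,\Pi_B$ be typical projectors of the two outputs, and set
$$M_0=\langle0|\Lambda^\dagger(\Pi_A\otimes\Pi_B)|0\rangle,$$
where $|0\rangle$ is the state of the ancillas. This is an $r$-round test. Since $\Lambda$ is unital, $\operatorname{tr}M_0\le\operatorname{tr}\Pi_A\operatorname{tr}\Pi_B$. Hence, as $n\to\infty$,
$$\operatorname{tr}(\rho^{\otimes n}M_0)\to1,\qquad \operatorname{tr}M_0\le e^{n(S+2\epsilon)}.$$

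The test may also accept states quite unlike $\rho^{\otimes n}$. To remove them, fix an informationally complete POVM $\{Q_w\}_{w=1}^q$ on $AB$ with rank-one product elements. Apply it to every copy of $M_0/\operatorname{tr}M_0$. Independently, choose a uniformly random set $\Sigma$ of $\ell=\lceil\kappa n\rceil$ copies. Call the sample $(\Sigma,w_\Sigma)$ *good* if each outcome $w$ has frequency within $\kappa$ of $\operatorname{tr}\rho Q_w$.

For fixed $\Sigma$, let $N$ be the effect of a good sample, so that $\operatorname{tr}(\rho^{\otimes n}N)\to1$. Let $\tilde\rho$ be the part of $\rho^{\otimes n}$ with eigenvalues at most $e^{-n(S-\epsilon)}$, so that $\operatorname{tr}\tilde\rho\to1$. Both $\sqrt N\sqrt{\tilde\rho}$ and $\sqrt{M_0}\sqrt{\tilde\rho}$ are within $o(1)$ of $\sqrt{\tilde\rho}$ in Hilbert–Schmidt norm. Therefore
$$1-o(1)\le\big|\operatorname{tr}(\tilde\rho\sqrt N\sqrt{M_0})\big|^2\le e^{-n(S-\epsilon)}\operatorname{tr}(NM_0).$$
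For large $n$ it follows that $\operatorname{tr}M_0\ge\frac12e^{n(S-\epsilon)}$, and that the sample is good with probability at least $\frac12e^{-3\epsilon n}$.

Two unwanted events have much smaller probability.

- Some frequency in the sample differs by more than $\kappa$ from its frequency in the other $m=n-\ell$ copies. By Hoeffding's inequality for sampling without replacement [19], this has probability at most $2qe^{-\ell\kappa^2/2}\le2qe^{-5\epsilon n}$.
- The sample has $\Pr(w_\Sigma|\Sigma)<e^{-4\epsilon n}q^{-\ell}$. This has probability at most $e^{-4\epsilon n}$.

So for large $n$ some good sample avoids the second event and gives the first a conditional probability of at most $\kappa$. Fix it, and put $M=\operatorname{tr}_\Sigma(M_0Q_{w_\Sigma})$.

This is an $r$-round test: feed a product state into the copies in $\Sigma$, and scale the acceptance probability by $\operatorname{tr}Q_{w_\Sigma}\le1$. It satisfies
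$$\operatorname{tr}M\ge\tfrac12e^{n(S-5\epsilon)}q^{-\ell},\qquad |\operatorname{tr}(\bar\omega-\rho)Q_w|\le3\kappa\quad\text{for all }w .$$
The POVM is informationally complete, so a small enough $\kappa$ proves the lemma. ∎

### 5.2 From many copies to one

**Definition.** *A chain of length $r$ over $\omega_{AB}$ is a finite-dimensional extension $\omega_{ABV}$, with $V=V_1\cdots V_r$, in which $V_2,\dots,V_r$ are classical and $I(A:B|V)=0$. Its loss is*
$$L=\sum_{k\text{ odd}}I(V_k:B|AV_{<k})+\sum_{k\text{ even}}I(V_k:A|BV_{<k}).\tag{2}$$
*A state $\rho$ is $r$-lossless if there are chains of length $r$ with $\omega_{AB}\to\rho$ and $L\to0$. It is lossless if this holds with the lengths allowed to vary.*

The system $V_1$ may be quantum, and there is no bound on the dimensions along the sequence.

**Lemma 2.** *Every nonzero $r$-round test on $m$ copies gives a chain of length $r$ over $\bar\omega$ with*
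$$L\le S(\bar\omega)-\tfrac1m\log\operatorname{tr}M .$$

*Proof.* Consider the state
$$\omega_{TA^mB^m}=\frac1{\operatorname{tr}M}\sum_t|t\rangle\langle t|\otimes E'_t\otimes F'_t .$$
It is a chain over $A^mB^m$. Call its loss $L^{(m)}$, and use angle brackets for expectations in it.

For odd $k$, compare $\omega_{T_{\le k}A^m}$ with $\sum|t_{\le k}\rangle\langle t_{\le k}|\otimes E_{t_{\le k}}$. Monotonicity of relative entropy under tracing out $T_k$ gives
$$S(T_k|A^mT_{<k})\le\langle\log E_{T_{<k}}\rangle-\langle\log E_{T_{\le k}}\rangle .$$
All terms are finite because $E'_t\le E_{t_{\le k}}$. The right sides sum over odd $k$ to $-\langle\log E_T\rangle$, which is at most $-\langle\log E'_T\rangle$ by operator monotonicity. Adding the same bound for Bob yields
$$\sum_{k\text{ odd}}S(T_k|A^mT_{<k})+\sum_{k\text{ even}}S(T_k|B^mT_{<k})\le S(TA^mB^m)-\log\operatorname{tr}M .$$
Subtracting $\sum_kS(T_k|A^mB^mT_{<k})=S(T|A^mB^m)$ gives
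$$L^{(m)}\le S(A^mB^m)-\log\operatorname{tr}M.\tag{3}$$

Now put $U_i=A_{>i}B_{<i}$. For any further system $W$, define
$$f(W)=\sum_iS(B_i|A_iU_iW)-S(B^m|A^mW).$$
The chain rule and strong subadditivity give $f\ge0$. Since $B_iU_i=A_{i+1}U_{i+1}$, a telescoping sum shows that also
$$f(W)=\sum_iS(A_i|B_iU_iW)-S(A^m|B^mW).$$
Let $L_i$ be the expression (2) for $A_i,B_i,T$, with every term further conditioned on $U_i$. Evaluate $f(T_{\le k})-f(T_{<k})$ with the first formula for odd $k$ and the second for even $k$. Summing gives
$$L^{(m)}-\sum_iL_i=f(T)-f(\emptyset)\ge-f(\emptyset).$$

Finally, choose $i$ uniformly and set $AB=A_iB_i$, $V_1=(i,U_i,T_1)$, and $V_k=T_k$ for $k\ge2$. Given $i$ and $T$, the state is a product across $A_{\ge i}:B_{\le i}$, so $I(A:B|V)=0$. The loss satisfies
$$\begin{aligned}
mL&=mS(B|A)_{\bar\omega}-\sum_iS(B_i|A_iU_i)+\sum_iL_i\\
&\le mS(B|A)_{\bar\omega}-S(B^m|A^m)+L^{(m)} .
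\end{aligned}$$
Equation (3) and $S(A^m)\le mS(\bar\omega_A)$ finish the proof. ∎

Together, the two lemmas say that
$$\Delta_r^\infty(\rho)=0\ \Rightarrow\ \rho\text{ is $r$-lossless},\qquad \Delta^\infty(\rho)=0\ \Rightarrow\ \rho\text{ is lossless}.\tag{4}$$

### 5.3 Splits and lossless states

**Lemma 3.** *Every branch of a lossless state is lossless. The same holds for $r$-lossless states.*

*Proof.* The chain rule and $I(A:B|V)=0$ turn (2) into
$$L=\sum_{k\text{ odd}}I(V_k:B|V_{<k})+\sum_{k\text{ even}}I(V_k:A|V_{<k})-I(A:B).$$
Given a split $\{\Pi_j\}$, apply the local pinching $\omega\mapsto\sum_j\Pi_j\omega\Pi_j$ to each chain. The two sums do not increase, and $I(A:B|V)$ stays zero. The pinching fixes $\rho$, so $I(A:B)$ changes by $o(1)$. The loss therefore still tends to zero.

The outcome $J$ is now a classical part of one party's system. Conditioning on $J$ leaves unchanged the terms of (2) that are conditioned on that party. By the chain rule, it cannot increase the other terms or $I(A:B|V)$. The conditional chains thus have average loss tending to zero, and each branch has positive limiting probability. ∎

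**Lemma 4.** *Suppose Alice has no nontrivial split of $\rho$. If $\omega_{AB}\to\rho$ and $I(W:B|A)\to0$, then*
$$\|\omega_{ABW}-\rho\otimes\omega_W\|_1\to0,$$
*whatever the dimensions of $W$.*

*Proof.* Apply any sequence of two-outcome measurements to $W$, with outcome $J$. Every limit point $\omega_{JAB}$ extends $\rho$ and has $I(J:B|A)=0$. Apply (1) with $Z=A$.

The projectors onto the blocks commute with $\rho$, and so do the rank-one eigenprojectors of each $\omega_{A_j^L}$. There is therefore only one block, and $A^L$ is one-dimensional. Hence $J$ is independent of $AB$. By compactness,
$$\sup_{0\le N\le I}\big\|\operatorname{tr}_W[N(\omega_{ABW}-\rho\otimes\omega_W)]\big\|_1\to0 .$$
Expand the difference as $\sum_aO_a\otimes Z_a$ in a fixed orthonormal Hermitian basis $\{O_a\}$ on $AB$. Then $\|Z_a\|_1\le2\sup_N|\operatorname{tr}NZ_a|\to0$ for each of the finitely many $a$. ∎

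## 6 Why more copies and more rounds do not help

### 6.1 A fixed number of rounds

*Proof of Theorem 1.* Suppose $\rho$ is $r$-dissectible. In each of the first $r-1$ rounds, the speaker writes the outcome of the prescribed split into two blank registers, and sends one of them. The split commutes with the conditional state, so the dephasing changes nothing.

Before the last round, the conditional state is diagonal on the speaker's side, in a basis determined by the transcript. The speaker rotates this basis to the standard one and sends everything. No entropy is produced, and one party holds the whole system. Thus $\Delta_r=0$, and so $\Delta_r^\infty=0$.

For the converse, by (4) it suffices to show that an $r$-lossless state is $r$-dissectible. Take a split by Alice that cannot be refined. Each branch is $r$-lossless by Lemma 3, and Alice cannot split it further.

Along its chains, Lemma 4 applies with $W=V_1$. Conditional entropy is uniformly continuous independently of the dimension of the conditioning system [20], so $I(AB:V_1)\to0$.

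If $r=1$, then $I(A:B)\le I(V_1:B)+I(A:B|V_1)\to0$, and the branch is a product. If $r>1$, then
$$I(V_1V_2:A|B)=I(V_1:A|B)+I(V_2:A|BV_1)\to0 .$$
The chains $(V_1V_2,V_3,\dots,V_r)$ show that the branch is $(r-1)$-lossless with the roles exchanged. Induction completes the proof. ∎

### 6.2 Any number of rounds

The preceding argument incurs an error in each round and gives no control when $r$ grows. I replace it by a quantity that is almost conserved along the whole chain.

For $\omega\ge0$ with eigenvalues $\lambda_j$, take matrix elements in its eigenbasis and define
$$G_s^\omega(X,Y)=\sum_{j,k}\frac{\lambda_j\lambda_k}{\lambda_j+s\lambda_k}X_{jk}\overline{Y_{jk}},\qquad G^\omega=\int_0^\infty G^\omega_s\,d\mu(s),\qquad d\mu=\frac{ds}{1+s}.$$
Terms with $\lambda_j\lambda_k=0$ are omitted. Minimising entry by entry gives
$$G^\omega_s(Y,Y)=\min_{a+b=Y}\big[s^{-1}\operatorname{tr}(a^\dagger\omega a)+\operatorname{tr}(b\omega b^\dagger)\big].\tag{5}$$
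So $G_s^\omega(Y,Y)$ is concave and homogeneous in $\omega$. Choosing $b=Y/(1+s)$ shows that $G^\omega(Y,Y)\le\|Y\|^2$ for a state.

**Lemma 5.** *Let $\omega_{TCB}=\sum_t|t\rangle\langle t|\otimes\omega_t$ be a state, and put $\omega=\sum_t\omega_t$. If $Y$ is Hermitian, acts on $B$ alone, and has $\|Y\|\le1$, then*
$$0\le G^\omega(Y,Y)-\sum_tG^{\omega_t}(Y,Y)\le2\,I(T:B|C).$$

*Proof.* The first inequality follows from (5). For the second, write $\Phi(\omega)=\operatorname{tr}\omega\log\omega$. It suffices to show that the homogeneous function
$$\omega\mapsto G^\omega(Y,Y)+2[\Phi(\omega)-\Phi(\omega_C)]\tag{6}$$
is convex. By continuity I may take $\omega>0$. I compute the second derivative in a Hermitian direction $Z$.

Let $\mathcal J_\omega\eta=\omega\eta+s\eta\omega$, and let $g^s_\omega(Z)=\langle Z,\mathcal J_\omega^{-1}Z\rangle$ in the Hilbert–Schmidt inner product. Since $\int(x+sy)^{-1}d\mu=(\log x-\log y)/(x-y)$,
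$$\partial_Z^2\Phi(\omega)=\int g_\omega^s(Z)\,d\mu .$$
Put $K=\sqrt{I+\theta Y}$. The operator $K\omega K$ has the same spectrum as $\omega+\theta\sqrt\omega\,Y\sqrt\omega$. Hence $G^\omega(Y,Y)=\partial_\theta^2\Phi(K\omega K)|_{\theta=0}$, and exchanging derivatives gives
$$\partial_Z^2G^\omega(Y,Y)=\int\partial_\theta^2\,g^s_{K\omega K}(KZK)\big|_{\theta=0}\,d\mu .$$
Differentiation under the integral is allowed because the integrand and its $\theta$-derivatives are $O(1/(1+s))$ near $\theta=0$.

For each $s$, let $\eta=\mathcal J_{\omega_C}^{-1}Z_C$, an operator on $C$. Put $Z'=Z-\mathcal J_\omega\eta$, so that $\operatorname{tr}_BZ'=0$. Because $K$ commutes with $\eta$,
$$g^s_{K\omega K}(KZK)=\langle\eta,\mathcal J_{K\omega K}\eta\rangle+2\operatorname{Re}\langle\eta,KZ'K\rangle+h_s(\theta),$$
where $h_s(\theta)=g^s_{K\omega K}(KZ'K)$. The first two terms are linear in $K^2$, hence affine in $\theta$. At $\theta=0$ they add up to $g^s_{\omega_C}(Z_C)$. The second derivative of (6) is therefore
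$$\int[h_s''(0)+2h_s(0)]\,d\mu .\tag{7}$$

The map $\mathcal T(a',b')=K\sqrt\omega\,a'+\sqrt s\,b'\sqrt\omega K$ satisfies $\mathcal T\mathcal T^\dagger=\mathcal J_{K\omega K}$. So $h_s(\theta)$ is the least squared norm of a preimage of $KZ'K$. Substituting $a'=aK$ and $b'=Kb$ gives
$$h_s(\theta)=\min\big\{\|aK\|_2^2+\|Kb\|_2^2:\ \sqrt\omega\,a+\sqrt s\,b\sqrt\omega=Z'\big\}.$$
The constraint is now independent of $\theta$. With $v=(a,b)$, the objective is $\langle v,(1+\theta\mathcal Y)v\rangle$, where $\mathcal Y(a,b)=(aY,Yb)$ is a self-adjoint contraction.

Let $v_0$ be the minimiser at $\theta=0$, and let $\mathcal P$ project onto the directions of the constraint space. Then
$$h_s(\theta)=\|v_0\|^2+\theta\langle v_0,\mathcal Yv_0\rangle-\theta^2\|\mathcal P\mathcal Yv_0\|^2+O(\theta^3).$$
Thus $h_s''(0)\ge-2h_s(0)$, and (7) is nonnegative. ∎

In a nearly lossless chain, Alice's messages barely change the form on Bob's observables, and Bob's barely change it on Alice's. The mixed term is therefore almost unchanged by both. In what follows, powers of a state are taken on its support.

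**Lemma 6.** *Let $\rho$ be irreducible and lossless. For all Hermitian $X$ on $A$ and $Y$ on $B$, and all real $u$,*
$$\operatorname{tr}(\rho^{1/2+iu}X\rho^{1/2-iu}Y)=\operatorname{tr}(\rho XY).\tag{8}$$

*Proof.* Assume $\|X\|,\|Y\|\le1$. For a chain of length $r$, let $G_{s,k}$ be the form of $\omega_{ABV_{\le k}}$, restricted to operators on $AB$. For $k\ge2$ the system $V_k$ is classical, so by (5) the difference $D_{s,k}=G_{s,k-1}-G_{s,k}$ is a positive semidefinite form. Telescoping and Lemma 5 give, respectively,
$$\sum_{k\ge2}\int D_{s,k}(X,X)\,d\mu\le1,\qquad \sum_{k\ge3\text{ odd}}\int D_{s,k}(Y,Y)\,d\mu\le2L .$$
The same holds with $X$ and $Y$ exchanged and $k$ even. Cauchy–Schwarz yields
$$\int|G_{s,1}(X,Y)-G_{s,r}(X,Y)|\,d\mu\le2\sqrt{2L},\tag{9}$$
independently of $r$ and of all dimensions.

To identify the two ends, put $C_u(\omega)=\operatorname{tr}(\omega^{1/2+iu}X\omega^{1/2-iu}Y)$. The Fourier transform of the hyperbolic secant gives
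$$G_s^\omega(X,Y)=\frac1{2\sqrt s}\int_{-\infty}^\infty\frac{s^{-iu}\,C_u(\omega)}{\cosh\pi u}\,du.\tag{10}$$

At the end of the chain, (1) applies with $Z=V$. It gives $C_u=\operatorname{tr}(\omega_{AB}XY)$ for all $u$, so $G_{s,r}(X,Y)\to\operatorname{tr}(\rho XY)/(1+s)$.

At the start, Lemma 4 shows that $\omega_{ABV_1}$ approaches $\rho\otimes\omega_{V_1}$, for which $C_u$ equals $C_u(\rho)$. The function $x^{1+2iu}$ has Lipschitz constant $|1+2iu|$ on $[0,\infty)$, and the same constant holds for positive matrices in Hilbert–Schmidt norm. Together with $\|\sqrt\omega-\sqrt{\omega'}\|_2^2\le\|\omega-\omega'\|_1$ [21], this gives
$$|C_u(\omega)-C_u(\omega')|\le2|1+2iu|\,\|\omega-\omega'\|_1^{1/2}.$$
Hence $G_{s,1}(X,Y)\to G_s^\rho(X,Y)$.

By (9), Fatou's lemma and continuity in $s$, we have $G^\rho_s(X,Y)=\operatorname{tr}(\rho XY)/(1+s)$ for all $s>0$. Uniqueness of the Fourier transform in (10) gives (8). ∎

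*Proof of Theorem 2.* Split $\rho$ into irreducible branches. Each $P_\lambda$ is a sum of spectral projectors of these branches, together with product projectors onto zero blocks when $\lambda=0$. By (4) and Lemma 3, I may therefore assume that $\rho$ is irreducible and lossless.

For any operators $O,O'$ on $AB$, with $\Gamma$ acting on $B$,
$$\operatorname{tr}(OXO'Y)=\operatorname{tr}\big[O'^{\,\Gamma}O^\Gamma(X\otimes Y^T)\big].\tag{11}$$
This is checked directly on product operators. Put $R(z)=(\rho^z)^\Gamma=\sum_{\lambda>0}\lambda^zP_\lambda^\Gamma$ and $\tau=\rho^\Gamma$. Equations (8) and (11) give
$$R(1-z)R(z)=\tau\tag{12}$$
on the line $\operatorname{Re}z=1/2$, and hence for all complex $z$.

On that line $R(1-z)=R(z)^\dagger$, so $\tau=R(z)^\dagger R(z)=R(z)R(z)^\dagger$. Thus $\tau\ge0$, and $R(z)$ commutes with $\tau$ and vanishes on its kernel. The last two properties extend to all $z$.

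Restrict to the support of $\tau$. There (12) gives $R(0)=I$, so the support has dimension $\operatorname{tr}R(0)=\operatorname{rank}\rho$.

The determinant $\det R(z)$ is a finite sum $\sum_ac_aa^z$ over distinct bases $a>0$. By (12), $\det R(z)\det R(1-z)$ is constant. If two bases occurred, the term $(a_{\max}/a_{\min})^z$ in this product could not cancel. Hence $\det R(z)=a^z$ for a single $a$, and $|\det R(iu)|=1$.

Partial transposition preserves the Hilbert–Schmidt norm, so $\|R(iu)\|_2^2=\operatorname{rank}\rho$. The squared singular values of $R(iu)$ thus have arithmetic and geometric mean both equal to one. So $R(iu)$ is unitary, with inverse $R(-iu)$.

Now (12) gives $R(1+iu)=\tau R(iu)$. Comparing coefficients, $\tau P_\lambda^\Gamma=\lambda P_\lambda^\Gamma$ for all $\lambda>0$. These operators sum to the support projector of $\tau$, so they are its spectral projectors. The remaining operator $P_0^\Gamma$ is the complementary projector. ∎

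Two consequences of the condition $P^\Gamma_\lambda\ge0$ will be needed. First, it passes to branches, whose spectral projectors are local compressions of the $P_\lambda$. Second, the positive operators $P_\lambda^\Gamma$ are mutually orthogonal and sum to $I$, so they are projectors. Therefore, with the transpose on either side,
$$(OO')^\Gamma=O^\Gamma O'^{\,\Gamma}\quad\text{for all functions }O,O'\text{ of }\rho.\tag{13}$$

### 6.3 When one party holds a qubit

*Proof of Theorem 3.* By Theorems 1 and 2, it remains to show that $P_\lambda^\Gamma\ge0$ implies dissectibility. A branch with a one-dimensional side is a product. It therefore suffices to show that no irreducible state on $\mathbb C^2\otimes B$ satisfies (13).

Write each real function of $\rho$ as $X=I\otimes X_0+\sum_{j=1}^3\sigma_j\otimes X_j$. Up to a unitary, transposing the qubit sends every $\sigma_j$ to $-\sigma_j$. For two such functions $X,Y$, the coefficient of $\sigma_l$ in $XY$ is
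$$X_0Y_l+X_lY_0+i\sum_{j,k}\varepsilon_{jkl}X_jY_k .$$
Flipping the product reverses all three terms, while flipping both factors reverses only the first two. So (13) gives
$$X_jY_k=X_kY_j,\qquad (XY)_l=X_0Y_l+X_lY_0\qquad(j,k,l=1,2,3).\tag{14}$$

Taking $Y=X$ shows that $X_1,X_2,X_3$ commute. Let $|x\rangle$ be a joint eigenvector with eigenvalues $\vec x\in\mathbb R^3$, and let $|y\rangle$ be one for $Y$. The first relation gives $(\vec x\times\vec y)\langle x|y\rangle=0$.

For each axis $\vec n$, let $\Pi_n$ project onto the span of all such eigenvectors, over all $X$, whose eigenvalue is a nonzero multiple of $\vec n$. Different axes give orthogonal projectors. Each $X$ then has the form
$$(X_1,X_2,X_3)=\sum_n\vec n\,X^{(n)},$$
with $X^{(n)}$ supported on $\Pi_n$. Put $\Pi_*=I-\sum_n\Pi_n$.

Multiply the second relation of (14) on the right by $\Pi_n$. Multiplying on the left by $\Pi_*$, or by $\Pi_{n'}$ for a different axis, gives
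$$\vec n\,\Pi_*X_0Y^{(n)}=0,\qquad \vec n\,\Pi_{n'}X_0Y^{(n)}+\vec n'\,X^{(n')}Y_0\Pi_n=0 .$$
Different axes are linearly independent, so $(I-\Pi_n)X_0Y^{(n)}=0$. As $Y$ varies, the ranges of $Y^{(n)}$ span the range of $\Pi_n$. Hence $\Pi_n$ commutes with $X_0$, and so $I\otimes\Pi_n$ commutes with $\rho$.

By irreducibility, either no axis occurs or a single axis has $\Pi_n=I$. In both cases some $\vec n\cdot\vec\sigma\otimes I$ commutes with $\rho$, which is a contradiction.

Finally, a nontrivial split of a qubit is a measurement in a basis. A two-qubit state is therefore dissectible exactly when it is classical on at least one side. ∎

### 6.4 One copy and unlimited rounds

*Proof of Theorem 4.* Dissectible states have $\Delta=0$ by Theorem 1. Conversely, take protocols with deficit $\epsilon\to0$, and let both parties finally measure in the eigenbases of their marginals. This is an LOCC measurement $\{M_y\}$ on $\rho$. Its outcome distribution $p$ has entropy at most $S(\rho)+\epsilon$, and unitality gives $\operatorname{tr}M_y\le1$.

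Put $m_{\lambda y}=\operatorname{tr}(P_\lambda M_y)$. The weights $\lambda m_{\lambda y}$ sum to one, the weights $p_ym_{\lambda y}$ sum to at most one, and their relative entropy is $H(p)-S(\rho)\le\epsilon$. By Pinsker's inequality,
$$\sum_{\lambda,y}|\lambda-p_y|\,m_{\lambda y}\le\sqrt{2\epsilon}.$$
Reporting the eigenvalue nearest to $p_y$ therefore implements $\{P_\lambda\}$ by LOCC with vanishing error. This property passes to branches by compression, and Theorem 2 gives (13) for each branch. It remains to rule out an irreducible state $\rho$ of total dimension $d>1$ with both properties.

Run the measurement on $I/d$. The normalised cumulative effects form a martingale of product states, which starts at $I/d$ and changes one tensor factor at a time. With probability tending to one, its final value is within $o(1)$ of a state supported on one eigenspace of $\rho$. Since $\rho$ has at least two eigenspaces, such a value lies outside the ball
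$$\mathcal B=\{\xi:\|\xi-I/d\|\le1/(2d)\}.$$

Break each step into binary steps. A binary step moves along a segment of product states. If it starts inside $\mathcal B$, it can be subdivided by first moving to the endpoints of the part of that segment in $\mathcal B$. The martingale can thus be stopped on the boundary of $\mathcal B$ with probability tending to one.

The stopped value $\xi$ is a conditional expectation of the final value, so $\mathbb E\|[\rho,\xi]\|\to0$. By compactness, some product state $\alpha\otimes\beta$ on the boundary commutes with $\rho$. It is positive definite. With $X=\log\alpha$ and $Y=\log\beta$, this gives $[\rho,X]+[\rho,Y]=0$.

Equations (11) and (13) imply $\operatorname{tr}(\rho X\rho Y)=\operatorname{tr}(\rho^2XY)$, which says that the two commutators are orthogonal. Both therefore vanish. Irreducibility makes $X$ and $Y$ scalars, so $\alpha\otimes\beta=I/d$, which is not on the boundary. ∎

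## 7 Conclusions

I have turned the link between non-disturbing measurements and the quantum deficit into an exact criterion. Dissectibility is necessary and sufficient for zero deficit in three settings: many copies with any fixed number of rounds, one copy with unlimited rounds, and many copies with unlimited rounds when one party holds a qubit. In all dimensions, and for all protocols, zero deficit per copy requires every spectral projector to have a positive partial transpose.

The classification is not complete when both limits are taken and both local dimensions are at least three. A mixture of the nine domino states [5] with distinct weights is irreducible, but its spectral projectors are products. Theorems 1 and 4 give $\Delta_r^\infty>0$ for every $r$ and $\Delta>0$, while Theorem 2 does not decide whether $\Delta^\infty>0$. I expect that it is positive, but have not proved this. The proofs also use compactness, so they give no numerical value for a positive rate.

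## References

1. K. Modi, *A pedagogical overview of quantum discord*, arXiv:1312.7676.
2. J. Oppenheim, M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **89**, 180402 (2002).
3. M. Horodecki, P. Horodecki, R. Horodecki, J. Oppenheim, A. Sen(De), U. Sen and B. Synak-Radtke, Phys. Rev. A **71**, 062307 (2005).
4. A. Brodutch, Phys. Rev. A **88**, 022307 (2013).
5. C. H. Bennett et al., Phys. Rev. A **59**, 1070 (1999).
6. F. G. S. L. Brandão and M. B. Plenio, Commun. Math. Phys. **295**, 791 (2010); M. Piani, Phys. Rev. Lett. **103**, 160504 (2009).
7. B. Synak-Radtke, K. Horodecki and M. Horodecki, J. Math. Phys. **46**, 082107 (2005).
8. I. Devetak, Phys. Rev. A **71**, 062303 (2005).
9. L. Lami, B. Regula, X. Wang and M. M. Wilde, arXiv:2212.09073.
10. M. M. Wilde, arXiv:2610.04831.
11. L. Rossetti, S. Mancini, A. Winter and J. Schindler, arXiv:2510.10058.
12. D.-D. Dong, X.-K. Song, L. Ye and D. Wang, arXiv:2612.37059.
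13. *Correlations do not decrease entanglement cost*, arXiv:2612.27106.
14. A. H. Kaspi, IEEE Trans. Inf. Theory **31**, 735 (1985).
15. M. Braverman and A. Rao, IEEE Trans. Inf. Theory **60**, 6058 (2014); D. Touchette, *Quantum information complexity*, Proc. STOC (2015).
16. A. Lesniewski and M. B. Ruskai, J. Math. Phys. **40**, 5702 (1999); F. Hansen, Proc. Natl. Acad. Sci. USA **105**, 9909 (2008).
17. M. Kleinmann, H. Kampermann and D. Bruß, Phys. Rev. A **84**, 042326 (2011).
18. P. Hayden, R. Jozsa, D. Petz and A. Winter, Commun. Math. Phys. **246**, 359 (2004).
19. W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).
20. R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).
21. R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).
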